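\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\def\per{\mathrm{per}\,}
\newcommand{\head}[1]{\par\vspace{.2in}\noindent{\bf #1}\par\nopagebreak\vspace{.1in}}
\newenvironment{stat}[1]{\par\vspace{.1in}\noindent{\bf #1.}\ \em}{\par\vspace{.1in}}
\begin{document}
\title{The best constant in the Clunie--Hayman theorem for holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a holomorphic curve $f:\C\to\P^n$ omit $n$ coordinate hyperplanes
and satisfy $\|f'\|(z)\leq(K+o(1))|z|^\sigma$, where $\sigma>-1$.
We prove that $T(r,f)\leq(4nK/\pi+o(1))r^{\sigma+1}/(\sigma+1)$, and
that the factor $n$ can be deleted if $\sigma$ is not an integer.
These constants are best possible, in every dimension, whenever
$2\sigma$ is an integer.

MSC 32H30, 30D15, 31A05.
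\end{abstract}

\head{Introduction}

Let $f:\C\to\P^n$ be a holomorphic curve, represented by a vector
$(f_0,\ldots,f_n)$ of entire functions without common zeros. We write
$|f|$ for the Euclidean norm of this vector. The Fubini--Study
derivative and the Nevanlinna--Cartan characteristic of $f$ are given by
$$\|f'\|^2=|f|^{-4}\sum_{i<j}|f_i'f_j-f_if_j'|^2,\qquad
T(r,f)=\frac1{2\pi}\int_0^{2\pi}
\log\frac{|f(re^{i\theta})|}{|f(0)|}\,d\theta .$$
Since $\Delta\log|f|=2\|f'\|^2$, the assumption
\begin{equation}\label{cond}
\limsup_{z\to\infty}|z|^{-\sigma}\|f'\|(z)\leq K<\infty,\qquad\sigma>-1,
\end{equation}
gives $T(r,f)=O(r^{2\sigma+2})$. If $f$ omits $n$ hyperplanes in general
position, the exponent is halved:
\begin{equation}\label{concl}
\limsup_{r\to\infty}\frac{T(r,f)}{r^{\sigma+1}}\leq CK.
\end{equation}
This is due to Clunie and Hayman \cite{CH} for $n=1$, to Eremenko
\cite{E} for $\sigma=0$, and to Barrett and Eremenko \cite{BE} in
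general. Curves omitting $n+1$ hyperplanes had been treated in
\cite{BD,T}. Later, da Costa and Duval \cite{DD} proved a second main
theorem for curves with bounded derivative, Le \cite{Le} obtained
$T(r,f)=O(r^{\sigma+1})$ for curves omitting hypersurfaces in a
projective variety, and Huynh and Chen \cite{HC} proved the case $n=2$,
$\sigma=0$ for almost complex structures. These later works concern the
order of growth rather than the constant.

The constant obtained in \cite[Propositions 2 and 4]{BE} is
$$C=2^{\sigma+1}(n+1)+6\cdot4^\sigma\,\frac{n(n+1)^2}{\sigma+1}.$$
It is computed after the omitted hyperplanes have been made coordinate
hyperplanes. For $n=1$ and $\sigma=0$, the method of Pommerenke
\cite{Pom} shows that the exponential type of $f$ is at most $2K$. This
bound for the type is exact, and it yields (\ref{concl}) with $C=2$.
We shall see that the best value of $C$ in this case is $4/\pi$.

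The best constant may depend on the angles between the hyperplanes,
because only unitary transformations preserve $\|f'\|$. Let the
hyperplanes be defined by linear forms $\ell_1,\ldots,\ell_n$ of norm
one, and let $\kappa\geq1$ be the ratio of the largest to the smallest
of the $n$ singular values of the matrix with rows $\ell_j$. Thus
$\kappa=1$ for coordinate hyperplanes, and always when $n=1$.

\begin{stat}{Theorem}
Let $f:\C\to\P^n$ omit $n$ hyperplanes in general position and satisfy
$(\ref{cond})$. Then $(\ref{concl})$ holds with
$$C=\frac{4n\kappa}{\pi(\sigma+1)}\quad\mbox{if $\sigma$ is an integer},
\qquad C=\frac{4}{\pi(\sigma+1)}\quad\mbox{otherwise}.$$
For coordinate hyperplanes, the first constant is best possible for all
$n\geq1$ and all integers $\sigma\geq0$. The second is best possible, for
all $n$ and any hyperplanes in general position, when $\sigma+1/2$ is
an integer.
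\end{stat}

In particular, for curves with bounded derivative omitting $n$
coordinate hyperplanes the exact constant is $4n/\pi$. Two questions are
not settled here: the best constant when $2\sigma$ is not an integer, and
whether the factor $\kappa$ is needed.

The proof passes to a limit of rescalings of $\log|f|$, as in \cite{E}.
The limit solves a free boundary inequality, and its circular mean is
estimated by comparison with the wave equation. The tool for this is a
form of \'Asgeirsson's mean value theorem \cite{A}, \cite[\S7.3]{H}. The
maximal disc argument in Proposition~1 comes from \cite{CH,E,BE}. The use
of the maximum principle for the logarithmic derivative follows the
idea of \cite{Pom}, and touching by test functions is borrowed from the
theory of viscosity solutions.

\head{Preliminaries}

Put $\rho=\sigma+1$. A unitary transformation moves the common point of
the omitted hyperplanes to $(1:0:\ldots:0)$. Write $f=(f_0,F)$, where
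$F=(f_1,\ldots,f_n)$. The forms $\ell_j$ now involve only $F$, and we
choose the representation so that
$$\ell_j(F)=e^{P_j},\quad1\leq j\leq n,\qquad P_n=0.$$
As $|e^{P_j}|\leq|F|$ and $f$ has finite order, the $P_j$ are
polynomials. We assume for the moment that
\begin{equation}\label{deg}
\deg P_j\leq\rho,\qquad 1\leq j\leq n.
\end{equation}
This will be justified at the end of the proof.

Let $\kappa_0=\kappa$ if $\rho$ is an integer and $\kappa_0=1$ otherwise.
Fix $\lambda>2\kappa_0K$ and put
$$w=x+iy=\lambda z^\rho/\rho.$$
The $z$-plane with the metric $|dw|$ is a cone $S$ of total angle
$2\pi\rho$, with vertex $0$ and area element $dm$. If $\rho$ is an
integer, $S$ is a $\rho$-sheeted branched covering of the $w$-plane.
Otherwise the local coordinate $w$ is defined only up to a rotation. The
dilations $w\mapsto Rw$ make sense in both cases. {\em Until the last
paragraph of the proof, all derivatives are taken with respect to $w$.}
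So there are numbers $K_1$ and $\tau\in(1/2,1)$ such that
$$\|f'\|\leq K_1\quad\mbox{for large }|w|,\qquad 2\kappa_0K_1<\tau.$$
We identify gradients with complex numbers, $\nabla h=h_x+ih_y$, and
write $h^\pm=\max\{\pm h,0\}$ and
$$I(h)=\frac1\rho\int_{|w|=1}h\,|dw|,\qquad\mbox{so that }I(1)=2\pi.$$
From now on $C$ stands for various positive constants, and $D(a,R)$ is
the closed disc with center $a$ and radius $R$.

By (\ref{deg}), $\overline{P_j'}$ has a limit $a_j$ as $w\to\infty$, and
all $a_j$ are zero if $\rho$ is not an integer. Put
$$u_j=\Rea(\overline{a}_jw),\qquad u^*=\max_{1\leq j\leq n}u_j.$$
Let $\nu\leq n$ be the number of distinct points $a_j$, and $\Pi$ their
convex hull. By Cauchy's formula $I(u^*)=\per\Pi$, where the perimeter of
a segment is twice its length. Finally, let $Y$ be the union of the
discs $D(a_j,\tau)$ together with the bounded components of the
complement of this union.

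Three lemmas will be used.

\begin{stat}{Lemma 1}
Let $O\subset S\setminus\{0\}$ be an open subset of a disc $|w-w_0|<d$,
whose center may be the vertex. Let $h$ be harmonic in $O$, with
$0\leq h\leq Cd$ and $|\nabla h|\geq1/2$. Let $q\leq C$ be subharmonic in
$O$, with upper limit at most $0$ at all points of $\partial O$ inside
the disc. Then
$$q\leq Cd^{-2}\left(|w-w_0|^2+8h(Cd-h)\right)\quad\mbox{in }O.$$
\end{stat}

{\em Proof.} The Laplacian of the bracket is $4-16|\nabla h|^2\leq0$. The
right side is non-negative, and is at least $Cd^{-2}|w-w_0|^2$. So the
maximum principle applies.

\begin{stat}{Lemma 2}
Let $h$ be a Lipschitz function in the half-disc $|w|\leq d$, $y\geq0$,
such that $h(0)=0$ and $h\geq c|x|$ on the diameter, where $c>0$. Then
for every $\epsilon>0$ there is a smooth function $\psi$ in the open
half-disc, with $\Delta\psi>0$ and $|\psi_x|<\epsilon$, such that
$h-\psi$ has a local minimum at an interior point.
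\end{stat}

{\em Proof.} Let $L$ be the Lipschitz constant, let
$0<\pi\epsilon_1/2<\min\{c,\epsilon\}$, and put
$$\psi=\epsilon_1\left(x\arctan\frac xy+y\log\frac{d_1}{|w|}+y^2\right).$$
Then $\Delta\psi=2\epsilon_1$ and $\psi_x=\epsilon_1\arctan(x/y)$. If
$d_1>0$ is small enough, then $\psi\leq c|x|-Ly\leq h$ on the boundary of
the half-disc. On the other hand $\psi(iy)>Ly\geq h(iy)$ for small $y>0$.
So $h-\psi$ attains a negative minimum inside.

\begin{stat}{Lemma 3}
Let $W(w,t)$ be a Lipschitz function on $S\times\R$, and $\Phi\geq0$ a
bounded measurable function. Suppose that $\Delta W\leq W_{tt}+\Phi$ for
$w\neq0$ in the sense of distributions, where $\Delta$ acts on $w$. Then
$$I(W(\cdot,0))\leq\int_0^{2\pi}W(0,\cos\theta)\,d\theta
+\frac1{2\rho}\int_{|w|<1}\int_\R|w|^{-1/2}\Phi\,dt\,dm.$$
\end{stat}

{\em Proof.} Averaging over the rotations of $S$, we may suppose that $W$
and $\Phi$ depend only on $|w|$ and $t$. The Laplacian of a radial
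function has the same form on all cones, so we may take $\rho=1$. Since
$W$ is Lipschitz, the differential inequality extends across the line
$w=0$. After mollification, it is enough to prove for smooth $W$ the
identity
\begin{equation}\label{asg}
\int_0^{2\pi}\left(W(e^{i\theta},0)-W(0,\cos\theta)\right)d\theta
=\int_{\C\times\R}\Psi\,(\Delta W-W_{tt})\,dm\,dt,
\end{equation}
with a compactly supported kernel $\Psi$ that vanishes for $|w|\geq1$
and satisfies $0\leq\Psi\leq|w|^{-1/2}/2$.

It suffices to verify (\ref{asg}) for
$W=\exp i(\Rea(\overline\xi w)+\eta t)$. Put
$k_s^2=s|\xi|^2+(1-s)\eta^2$. In terms of Bessel functions, the left side
is
$$2\pi\left(J_0(|\xi|)-J_0(|\eta|)\right)
=\frac\pi2(\eta^2-|\xi|^2)\int_0^1\frac{2J_1(k_s)}{k_s}\,ds.$$
The function $2J_1(|k|)/|k|$ is the Fourier transform of the uniform
probability measure on the unit sphere of $\R^4$. The projection of this
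measure to $\R^3$ has density $\pi^{-2}(1-|w|^2-t^2)^{-1/2}$ in the unit
ball. Dilating $w$ by $\sqrt s$ and $t$ by $\sqrt{1-s}$, we obtain
(\ref{asg}) with
$$\Psi(w,t)=\frac1{2\pi}\int_{0<s<1,\;Q(s)>0}\frac{ds}{\sqrt{sQ(s)}},\qquad
Q(s)=(1-s)(s-|w|^2)-st^2.$$
The range of integration is empty if $|w|\geq1$ or $|t|\geq1$. When it is
not empty and $w\neq0$, it is the interval between the roots $s_1,s_2$
of $Q$, and $s_1s_2=|w|^2$. Over this interval the integrals of
$Q^{-1/2}$ and $s^{-1}Q^{-1/2}$ are $\pi$ and $\pi/|w|$. The Schwarz
inequality now gives $\Psi\leq|w|^{-1/2}/2$.

\head{Proof of the theorem}

Put
$$U=\max\{\log|f_0|,\log|F|\}=\log|f|+O(1),\qquad G=\{|f_0|>|F|\}.$$
By Lagrange's identity, $\|f'\|\,|f|$ is the distance from the vector
$f'$ to the line $\C f$. So for every large $w$ there is $c_*\in\C$ with
\begin{equation}\label{lag}
|f_0'-c_*f_0|^2+|F'-c_*F|^2\leq K_1^2(|f_0|^2+|F|^2).
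\end{equation}

Let $w\notin G$. We call $c$ a {\em slope} at $w$ if $c=\nabla\log|F|$,
or if $|f_0|=|F|$ and $c$ lies on the segment between $\nabla\log|F|$ and
$\nabla\log|f_0|$. For large $w$ every slope satisfies
\begin{equation}\label{slope}
|F'-\overline cF|\leq2K_1|F|.
\end{equation}
Indeed, the left side is convex in $c$. It is minimal at
$c=\nabla\log|F|$, where it is at most $\sqrt2K_1|F|$ by (\ref{lag}). If
$|f_0|=|F|$ and $\overline c=f_0'/f_0$, it is at most
$|F'-c_*F|+|f_0'-c_*f_0|\leq2K_1|F|$.

Applying the forms $\ell_j$ to (\ref{slope}) we get
$$\sum_j|\overline{P_j'}-c|^2|e^{P_j}|^2\leq
(2\kappa K_1)^2\sum_j|e^{P_j}|^2.$$
If $\rho$ is not an integer, then $|F'|=o(|F|)$, and (\ref{slope}) gives
directly $|c|\leq2K_1+o(1)$. In both cases we have the following.

\vspace{.1in}\noindent
$(*)$ {\em Let $w\to\infty$ along a sequence outside $G$, and let $J$ be
a set of indices such that $|e^{P_j}|=o(|F|)$ on this sequence for
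$j\notin J$. Then all slopes eventually belong to
$\bigcup_{j\in J}D(a_j,\tau)$.}

\begin{stat}{Proposition 1}
The gradient of $U$ is bounded outside a compact set.
\end{stat}

{\em Proof.} Choose $R_0$ so that (\ref{lag}) and $|F'|\leq C_1|F|$ hold
for $|w|\geq R_0$. It remains to bound $f_0'/f_0$ in $G$. Put
$h=\log|f_0|-\log|F|$, and choose $h_0>0$ with $h<h_0$ for $|w|\leq R_0$.
Where $0\leq h\leq h_0$ and $|w|\geq R_0$, (\ref{lag}) shows that $c_*$,
$f_0'/f_0$ and $\nabla h$ are bounded.

Let $h(w_0)>h_0$. Take the largest disc $|w-w_0|<d$, in the local
coordinate $w$, in which $h>h_0$; we allow it to overlap itself in $S$.
It lies in $|w|>R_0$ and has a boundary point $w_1$ with $h(w_1)=h_0$.
Let $\mu$ be the minimum of $h-h_0$ for $|w-w_0|\leq d/2$. As $h$ is
superharmonic in the disc,
$$h-h_0\geq\mu\,\frac{\log(d/|w-w_0|)}{\log2},\qquad d/2\leq|w-w_0|\leq d.$$
Hence $\mu\leq d|\nabla h(w_1)|\leq Cd$. Thus the harmonic function
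$\log|f_0|-h_0-\log|F(w_0)|+C_1d$ is positive in the disc, and is at most
$Cd$ at some point with $|w-w_0|\leq d/2$. By Harnack's inequality its
gradient at $w_0$ is bounded by a constant independent of $w_0$.
\vspace{.1in}

It follows that every sequence of the functions $U_R(w)=U(Rw)/R$,
$R\to\infty$, has a subsequence which converges uniformly on compact
sets. Let $u$ be a limit. It is a Lipschitz function, $u(0)=0$, and
$u\geq u^*$, because $R^{-1}\log|F(Rw)|\to u^*(w)$. Our goal is the
inequality
\begin{equation}\label{goal}
I(u)\leq4\nu.
\end{equation}
We put $v=u-u^*$ and $\Omega=\{v>0\}$.

\begin{stat}{Proposition 2}
{\rm(a)} The function $u$ is harmonic in $\Omega$, and $\nabla u\in Y$
everywhere in $\Omega$ and almost everywhere in $S$.

{\rm(b)} If $\psi$ is smooth and $u-\psi$ has a local minimum at
$w_0\neq0$, then $\nabla\psi(w_0)\in Y$. If in addition
$\Delta\psi(w_0)>0$, then $\nabla\psi(w_0)\in D(a_j,\tau)$ for some $j$
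such that $u_j(w_0)=u(w_0)$.

{\rm(c)} Let $\rho$ be an integer, $w_0\in\Omega$ and $d<|w_0|$. Suppose
that in the disc $|w-w_0|\leq d$ we have $u_j>u_i$ whenever
$a_i\neq a_j$. Then
$$|\nabla u(w_0)-a_j|\leq\tau+Cv(w_0)/d,$$
where $C$ does not depend on $w_0$ and $d$.
\end{stat}

{\em Proof.} Let $\gamma$ be the Green function of the complement of $Y$
with pole at infinity, extended by zero to $Y$. The function
$q=\gamma(\nabla\log|f_0|)$ is subharmonic and bounded in
$G\cap\{|w|>R_0\}$. (If $\rho$ is not an integer, $\gamma$ is radial, so
$q$ is single-valued.) Increasing $R_0$, we have by $(*)$ that $q=0$ on
$\partial G$. Where $q>0$, the function $h=\log|f_0|$ satisfies
$0\leq h\leq C|w|$ and $|\nabla h|>\tau$, since $P_n=0$ and $a_n=0$.
Apply Lemma~1 in $\{q>0,\;R_0<|w|<R\}$ to $h$ and to
$q-C\log(R/|w|)/\log(R/R_0)$. We obtain
$$q(w)\leq C\left(\frac{|w|}R+\frac{\log(R/|w|)}{\log(R/R_0)}\right).$$
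Take $R=\Lambda|w|$, let $w\to\infty$, and then let $\Lambda\to\infty$.
This shows that
\begin{equation}\label{range}
\mathrm{dist}(\nabla\log|f_0|,Y)\to0,\qquad w\to\infty,\quad w\in G.
\end{equation}
On compact subsets of $\Omega$ we have $U_R=R^{-1}\log|f_0(Rw)|$ for
large $R$. Outside $\Omega$ we have $\nabla u=\nabla u^*$ almost
everywhere. This gives (a).

In (b) we may assume that the minimum is strict. Then $U_R-\psi$ has
local minima at points $w_R\to w_0$. Suppose first that $Rw_R\in G$ along
a subsequence. Then $\nabla\psi(w_0)\in Y$ by (\ref{range}), and
$\Delta\psi(w_0)\leq0$ because $U_R$ is harmonic near $w_R$. Otherwise
$u(w_0)=u^*(w_0)$, and $\nabla\psi(w_R)$ is a slope at $Rw_R$. It remains
to use $(*)$ with $J=\{j:u_j(w_0)=u^*(w_0)\}$.

In (c) we may assume that $v(w_0)\leq d$, since $\nabla u$ is bounded.
For $Rw\in G$ and $|w-w_0|<d$ put
$$q(w)=\log^+\frac{|(\nabla\log|f_0|)(Rw)-a_j|}\tau,\qquad
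h(w)=\frac{\log|f_0(Rw)|-\Rea P_j(Rw)}R.$$
Here $h\geq0$, and $h-v\to0$ uniformly. For large $R$ we thus have
$h\leq Cd$, and $|\nabla h|\geq1/2$ where $q>0$. By $(*)$ with
$J=\{i:a_i=a_j\}$, $q$ vanishes when $Rw\in\partial G$. Lemma~1 gives
$q(w_0)\leq Ch(w_0)/d$, and (c) follows as $R\to\infty$.
\vspace{.1in}

Since $Y$ lies in the convex set $\Pi+D(0,1)$, part (a) shows that
$|w|-v$ is non-decreasing along the rays from the vertex. In particular,
\begin{equation}\label{triv}
v\leq|w|,\qquad I(u)=\per\Pi+I(v)\leq\per\Pi+2\pi.
\end{equation}

If $\nu\geq2$, then $\rho$ is an integer. In that case we may rotate the
coordinate $w$, and subtract one linear function of $x,y$ from $u$ and
all the $u_j$. This moves the points $a_j$ by a rigid motion, and affects
neither $I(u)$ nor Proposition~2. Only these properties of $u$ will be
used below. By a half-plane or a quadrant of $S$ we mean one lying on a
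single sheet.

\begin{stat}{Proposition 3}
Any two consecutive points $a_j$ on a side of $\Pi$ are at distance less
than $2$. If $\Pi=[-a,a]$ with $a\geq1$, then $u=0$ for $x=0$.
\end{stat}

{\em Proof.} Suppose that two consecutive points are at distance
$2\alpha\geq2$. We may assume that they are $\pm\alpha$ and that $\Pi$
lies in the closed lower half-plane. Then $u\geq\alpha|x|$. Lemma~2 with
$\epsilon=1-\tau$ and Proposition~2(b) give a point with $y>0$ and an
index $j$ such that $u=u_j$ at this point and $|\Rea a_j|<1$. Thus
$$x\,\Rea a_j+y\,\Ima a_j\geq\alpha|x|,$$
which forces $x=0$ and $\Ima a_j=0$. So $a_j$ lies strictly between
$-\alpha$ and $\alpha$, a contradiction.

Now let $\Pi=[-a,a]$, $a\geq1$, and suppose that $u(iy_0)>0$, say with
$y_0>0$. Let $y_1\geq0$ be the largest zero of $u(iy)$ in $[0,y_0)$. We
argue in the same way in the half-disc with center $iy_1$ and radius
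$y_0-y_1$. We find a point with $y_1<y<y_0$ at which $a_jx=u\geq a|x|$,
where $|a_j|<1$. Hence $x=0$ and $u=0$ at this point, contrary to the
choice of $y_1$.

\begin{stat}{Proposition 4}
Inequality $(\ref{goal})$ holds if $\nu\geq3$.
\end{stat}

{\em Proof.} Let $\Pi=[-a,a]$ be a segment. If $a<1$, then
$I(u)\leq4+2\pi<12$ by (\ref{triv}). If $a\geq1$, then Proposition~3
gives $a<\nu-1$ and $u=0$ for $x=0$. As $|u_x|\leq a+1$, we have
$u\leq(a+1)|x|$, so $I(u)\leq4(a+1)<4\nu$.

If $\Pi$ is not a segment, then $\per\Pi<2\nu$ by Proposition~3. So
(\ref{triv}) is sufficient unless $\nu=3$ and $\Pi$ is a triangle with
perimeter greater than $12-2\pi>5.7$. The sides of such a triangle are
between $1.7$ and $2$. Let $[-a,a]$ be the longest side, so that
$0.95<a<1$, and let the third vertex lie below it. The distance of this
vertex from the real axis exceeds $\sqrt{1.7^2-1}>1$. Hence $Y$ does not
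meet the ray $[ib,i\infty)$, where $b=\sqrt{1-a^2}$.

Fix a half-plane $y>0$ of $S$. We claim that $u(w_0)\leq ab$ at some
point $w_0=x_0+ia$ in it. Suppose not. Choose a smooth function $\psi(y)$
with $\psi(0)=0$, $\psi'>b$ on $[0,a]$ and $\psi(a)<\min_xu(x+ia)$, such
that $\psi'(0)$ exceeds the Lipschitz constant of $u$. As $u\geq a|x|$,
the function $u-\psi$ attains a negative minimum inside the strip
$0<y<a$. This contradicts Proposition~2(b), and proves the claim.

From $a|x_0|\leq u(w_0)$ we get $|x_0|\leq b$, so $a\leq|w_0|\leq1$.
Since $|w|-v$ is non-decreasing along rays,
$$1-v(w_0/|w_0|)\geq|w_0|-u(w_0)\geq a(1-b).$$
On the unit circle $1-v\geq0$ and $|\nabla v|\leq3$. The arc of length
$2/3$ centered at $w_0/|w_0|$ lies in our half-plane, and the integral of
$1-v$ over it is at least $a^2(1-b)^2/3\geq(1-2b)/3$. This holds in each
of the $\rho$ half-planes $y>0$. Using $\per\Pi\leq6a\leq6-3b^2$, we
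conclude that
$$I(u)\leq6-3b^2+2\pi-\frac{1-2b}3\leq6+2\pi-\frac8{27}<12.$$

It remains to consider $\nu\leq2$. By Proposition~3 we may assume that
$$u^*=a|x|,\qquad0\leq a<1,\qquad Y=D(a,\tau)\cup D(-a,\tau),$$
where $a=0$ corresponds to $\nu=1$. We put $A=1+a$.

\begin{stat}{Proposition 5}
If $\nu=1$, then $I(u)\leq4$. If $\nu=2$, then
$$I(u)\leq4A+\frac1\rho\int_{|w|<1,\;0<v\leq|x|}
|w|^{-1/2}\left(|\nabla v|^2-1\right)^+dm.$$
\end{stat}

{\em Proof.} Let $\phi$ be a smooth convex function with $\phi(s)=0$ for
$s\leq\epsilon$ and $\phi'(s)=1$ for $s\geq2\epsilon$. Put
$$V=|t|+a\max\{|x|,|t|\},\qquad W=V+\phi(u-V).$$
As $V\geq u^*$, the function $u$ is harmonic wherever $u>V$. So $W$ is
continuous, and is smooth off the planes $t=0$ and $t=\pm x$. The planes
$t=\pm x$ are characteristic for the wave operator, so the jumps of the
derivatives across them contribute nothing to $W_{tt}-\Delta W$. The
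plane $t=0$ carries the non-negative density $2(1-\phi'(v))$. Off these
planes,
$$W_{tt}-\Delta W=\phi''(u-V)\left(V_t^2-|\nabla u-\nabla V|^2\right).$$
If $a=0$ or $|t|>|x|$, the bracket equals $A^2-|\nabla u|^2\geq0$. So for
$\nu=1$ Lemma~3 applies with $\Phi=0$. For $\nu=2$ it applies with
$$\Phi=\phi''(v-|t|)\left(|\nabla v|^2-1\right)^+\quad\mbox{for }|t|<|x|,
\qquad\Phi=0\quad\mbox{elsewhere}.$$
The integral $\int\Phi\,dt$ is at most $2(|\nabla v|^2-1)^+$, and
vanishes unless $0<v<|x|+2\epsilon$. Finally, $W(w,0)\geq u-2\epsilon$
and $W(0,t)=A|t|$. We apply Lemma~3 and let $\epsilon\to0$.
\vspace{.1in}

Only the case $\nu=2$ is left. We have to show that the integral term in
Proposition~5 is small enough to give $I(u)\leq8$. Write
$$a=\cos2\delta,\quad b=\sin2\delta,\quad k=\tan\delta=\frac bA,\qquad
0<\delta<\frac\pi4,$$
so that $1-a=bk$ and $b=2k/(1+k^2)$. The unit circles about $\pm a$ meet
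at $\pm ib$. The function
$$\chi(g)=\Rea\arctan(g/b)$$
is odd and harmonic in the plane cut along the rays
$\pm[ib,i\infty)$. This domain contains $Y$. The sign of $\chi(g)$ is
that of $\Rea g$. For $0<\alpha<\pi/2$ the level set $\chi=\alpha$ is the
circular arc from $-ib$ through $b\tan\alpha$ to $ib$; explicitly,
\begin{equation}\label{cot}
\cot2\chi(g)=\frac{b^2-|g|^2}{2b\,\Rea g},\qquad\Rea g>0.
\end{equation}
In particular, $\chi\leq\delta$ on $D(-a,\tau)$ and
$\chi\leq\pi/2-\delta$ on $Y$.

Put $\omega(s)=bs$ for $s\leq0$ and $\omega(s)=\arctan bs$ for $s\geq0$.
This is a $C^2$ function. Let
$$\Xi(s)=\frac\pi2-\delta-N(\delta-\omega(s)),\qquad
N=\frac{\pi/2-2\delta}{\delta+b/a}.$$
Then $\Xi$ is increasing, $\Xi(-1/a)=\delta$ and
$\Xi(1/A)=\pi/2-\delta$.

\begin{stat}{Proposition 6}
In $\Omega$ we have $-\Xi(-x/u)\leq\chi(\nabla u)\leq\Xi(x/u)$.
\end{stat}

{\em Proof.} By symmetry it is enough to prove the second inequality. Put
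$s=x/u$, so that $|s|<1/a$ in $\Omega$. Suppose that
$M=\sup_\Omega(\chi(\nabla u)-\Xi(s))>0$, and take a maximizing sequence
$w_i$. For large $i$ we have $s<1/A$ and $\chi(\nabla u)>\delta+M/2$ at
$w_i$. So the distance from $\nabla u(w_i)$ to $D(-a,\tau)$ is bounded
away from zero. At those $w_i$ where $x<0$, Proposition~2(c) with
$d=|x|/2$ shows that $|x|\leq Cv$. Where $x\geq0$, the inequality $s<1/A$
means that $x<v$. Thus $u(w_i)\leq Cv(w_i)$.

As $v$ is Lipschitz, $\Omega$ contains a disc of radius $cu(w_i)$ about
$w_i$, with a fixed $c>0$. Dilate these discs and the function $u$ by the
factor $1/u(w_i)$, translate in the $y$-direction, and pass to a limit.
We obtain a positive harmonic function in a disc, still denoted by $u$,
such that $g=\nabla u\in Y$ and $\chi(g)-\Xi(x/u)$ attains its maximum
$M$ at the center. At this point $s<1/A$ and $g_1=\Rea g>0$. Hence
$g\in D(a,1)$, that is, $|g|^2-b^2\leq2ag_1$.

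We have
$$u^2|\nabla s|^2=1-2sg_1+s^2|g|^2,\qquad u^2\Delta s=-2(g_1-s|g|^2).$$
If $s\leq0$ at the center, then $\Delta\omega(s)=b\Delta s<0$ there. If
$0<s<1/A$, then
\begin{align*}
-\frac{u^2(1+b^2s^2)^2}{2b}\,\Delta\omega(s)
&=g_1(1-b^2s^2)-s(|g|^2-b^2)\\
&\geq g_1(1-As)(1+(1-a)s)>0.
\end{align*}
Since $\chi(\nabla u)$ is harmonic, the Laplacian of
$\chi(\nabla u)-\Xi(s)$ is positive at a maximum point. This is
impossible.
\vspace{.1in}

Put $B=2b/\sqrt3$ and $N_0=1-B^2=(4a^2-1)/3$. We need two elementary
inequalities:
\begin{equation}\label{N}
N\geq N_0,\qquad(N+1)\delta\geq\pi/6.
\end{equation}
For the first we may assume $N_0>0$. From $\pi/2-2\delta\geq a$ and
$\delta+b/a\leq b/A+b/a\leq3b/(2a)$ we get $3bN\geq2a^2$. The number
$3bN_0=\sin6\delta$ is at most $1$ and at most $4a^2-1$, so it is at most
their mean $2a^2$. The second inequality is equivalent to
$$2\delta\cot2\delta\geq1-\frac\delta{\pi/3-\delta}.$$
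This holds because $2\delta\cot2\delta\geq\cos2\delta\geq1-2\delta^2$ and
$2\delta(\pi/3-\delta)\leq\pi^2/18<1$. From (\ref{N}) and $k\geq\delta$
we obtain
\begin{equation}\label{Xi}
\Xi(0)\leq\pi/3,\qquad\Xi(-1/A)\leq\pi/6+\delta.
\end{equation}

\begin{stat}{Proposition 7}
{\rm(a)} $v\leq\sqrt{x^2+B^2y^2}$ in $S$.

{\rm(b)} At all points where $0<v\leq x$ we have
$$\left(|\nabla v|^2-1\right)^+\leq\eta(1-v_x),\qquad
\eta=\frac{2k}{\sqrt3-k}.$$
\end{stat}

{\em Proof.} (a) By (\ref{triv}) we may assume that $B<1$, that is,
$a>1/2$. Put $H=\sqrt{x^2+B^2y^2}$. If $v>H$ somewhere, then for small
$\epsilon>0$ the function $v-H-\epsilon H^2$ attains a positive maximum
at a point of $\Omega$. We work at this point.

If $x=0$, then $|u_y|=(1+2\epsilon H)B>B$. But Proposition~6 and
(\ref{Xi}) give $|\chi(\nabla u)|\leq\pi/3$, and this places $\nabla u$
in one of two discs of radius $B$ with real centers. So $x\neq0$, and by
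symmetry we assume $x>0$. Put $t=x/v$; then $0<t<x/H\leq1$. From
$\nabla v=(1+2\epsilon H)\nabla H$ we get
\begin{equation}\label{touch}
v_x>t,\qquad1-|\nabla v|^2<1-|\nabla H|^2=N_0(1-x^2/H^2)\leq N_0(1-t^2).
\end{equation}

Let $\theta=\delta-\omega(x/u)$. As $x/u=t/(1+at)$, we have
$\tan\theta=k(1-t)/(1+t)$, and $2\Xi(x/u)=\pi-2\delta-2N\theta$. So
Proposition~6 and (\ref{cot}), with $g=\nabla u=a+\nabla v$, give
\begin{align*}
1-|\nabla v|^2&=b^2-|g|^2+2a\Rea g\\
&\geq2\left(a-b\cot(2\delta+2N\theta)\right)\Rea g
=\frac{2(a+v_x)}{a+b\cot2N\theta}.
\end{align*}
The denominator equals $\sin(2\delta+2N\theta)/\sin2N\theta$ and is
positive. We estimate it using $\cot2N\theta\leq1/(2N\theta)$, the
inequality $N\geq N_0$, and $1/\theta\leq\cot\theta+\tan\theta$:
\begin{align*}
N_0(a+b\cot2N\theta)&\leq N_0a+\frac{A(1+t)}{2(1-t)}+\frac{1-a}2
=\frac A{1-t}-aB^2\\
&\leq\frac A{1-t}-\frac{1-a}{1+t}=\frac{2(a+t)}{1-t^2}.
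\end{align*}
Here we used $aB^2=(4/3)a(1+a)(1-a)\geq1-a$, which holds for $a>1/2$. As
$v_x>t$, it follows that $1-|\nabla v|^2\geq N_0(1-t^2)$. This
contradicts (\ref{touch}).

(b) Here $x/u\geq1/A$, so $\chi(\nabla u)\geq-(\pi/6+\delta)$ by
Proposition~6 and (\ref{Xi}). If $u_x<0$, then $\nabla u$ lies in the
disc bounded by the circle through $\pm ib$ and
$-b\tan(\pi/6+\delta)=a-1-\eta$. If $u_x\geq0$, then
$\nabla u\in D(a,1)$. Both discs are contained in the disc with diameter
$[a-1-\eta,a+1]$. So $\nabla v$ lies in the disc with diameter
$[-1-\eta,1]$. This gives $|\nabla v|^2-1\leq\eta(1-v_x)$ and
$v_x\leq1$.

\begin{stat}{Proposition 8}
If $\nu=2$, then $I(u)\leq8$.
\end{stat}

{\em Proof.} For each of the $4\rho$ quadrants of $S$, let $I_\pm$ be the
integral of $(v-|x|)^\pm$ over its arc of the unit circle. Let
$\overline I_\pm$ be the averages of these numbers over all quadrants.
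Then $I(u)=4A+4(\overline I_+-\overline I_-)$, so we have to prove that
$\overline I_+-\overline I_-\leq1-a=bk$.

First we estimate the contribution of one quadrant, say $x>0$, $y>0$, to
the integral in Proposition~5. The function $h=(x-v)^+$ is Lipschitz and
non-decreasing in $x$, and $0\leq h\leq x$. By Proposition~7(b), the
contribution is at most
$$\eta\int_0^1\!\int_0^{\sqrt{1-y^2}}\frac{h_x\,dx\,dy}{(x^2+y^2)^{1/4}}
\leq\eta\int_0^1\!\int_0^{h(\sqrt{1-y^2}+iy)}
\frac{d\xi\,dy}{(\xi^2+y^2)^{1/4}}.$$
The last integral is taken over a subset of a quadrant whose area is at
most $I_-$. Among such sets it is largest for a quarter-disc about the
origin, where it equals $c_0I_-^{3/4}$ with $c_0=(4/3)(\pi/4)^{1/4}$. By
Proposition~5 and concavity,
\begin{equation}\label{key}
\overline I_+-\overline I_-\leq c_0\,\eta\,\overline I_-^{\,3/4}.
\end{equation}

Next, Proposition~7(a) and the substitution $\xi=x/y$ give
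$$I_+\leq\int_0^\infty\frac{\sqrt{\xi^2+B^2}-\xi}{(1+\xi^2)^{3/2}}\,d\xi
\leq\int_0^1\left(\sqrt{\xi^2+B^2}-\xi\right)d\xi
\leq\frac{B^2}4+\frac{B^2l}2,$$
where $\sinh l=1/B$. In the second step we used that the numerator
decreases, while the weight $(1+\xi^2)^{-3/2}$ is at most $1$ and has
integral $1$. Since $B^{-2}\geq l^2+l^4/3\geq2l^3/\sqrt3$, we obtain
$$\overline I_+\leq\frac{b^2}3+\frac{b^{4/3}}{\sqrt3}.$$

Suppose that $\overline I_+-\overline I_->bk=b^2(1+k^2)/2$. Then
$$\overline I_-<\frac{b^{4/3}}{\sqrt3}-\frac{b^2(1+3k^2)}6
\leq\frac{b^{4/3}}{\sqrt3}\left(1-\frac{4k}{3\sqrt3}\right),$$
because
$$b^2(1+3k^2)^3=\frac{4k^2(1+3k^2)^3}{(1+k^2)^2}\geq4k^2(1+7k^2)
\geq8\sqrt7\,k^3>(8k/3)^3.$$
By the inequality $(1-s)^{3/4}\leq1-3s/4$ we get
$\overline I_-^{\,3/4}\leq3^{-7/8}b(\sqrt3-k)$. Now (\ref{key}) yields
$$\overline I_+-\overline I_-\leq2\cdot3^{-7/8}c_0\,bk<0.97\,bk,$$
a contradiction.
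\vspace{.1in}

Propositions 4, 5 and 8 prove (\ref{goal}) for every limit function $u$.
We return to the variable $z$. With $R=\lambda r^\rho/\rho$ we have
$T(r,f)=R\,I(U_R)/(2\pi)+O(1)$, so
$$\limsup_{r\to\infty}\frac{T(r,f)}{r^\rho}\leq\frac{2\nu\lambda}{\pi\rho}.$$
Here $\nu\leq n$, and $\nu=1$ if $\rho$ is not an integer. Letting
$\lambda\to2\kappa_0K$, we obtain the estimates of the theorem under the
assumption (\ref{deg}). Finally, suppose that $d=\max\deg P_j>\rho$. Then
(\ref{cond}) and (\ref{deg}) hold with $\sigma$ replaced by $d-1$ and
with $K=0$. By what we have proved, $T(r,f)=o(r^d)$. This is impossible,
since $\log|f|\geq(\Rea P_j)^+$ for all $j$. So (\ref{deg}) always holds.

\head{Examples}

It remains to show that the constants cannot be decreased. We put
$\zeta=z^\rho$.

Let $\rho$ be a positive integer and $\Lambda$ a large number. Consider
the $2n+1$ functions
$$e_j=\Lambda^{-j^2}e^{j\zeta},\qquad-n\leq j\leq n.$$
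Let $f_0$ be the sum of the $n+1$ functions $e_j$ with $j\equiv n$
(mod $2$), and let $f_1,\ldots,f_n$ be the remaining ones. The curve $f$
omits $n$ coordinate hyperplanes. At a given point, take the $e_j$ of
largest modulus and the larger of its neighbors. As
$e_{i-1}e_{i+1}=\Lambda^{-2}e_i^2$, all other terms have modulus at most
$|e_j|/\Lambda$. The two chosen terms belong to different coordinates of
$f$, and their ratio is a constant multiple of $e^{\pm\zeta}$, whose
spherical derivative in $\zeta$ is at most $1/2$. Therefore
$$\|f'\|(z)\leq\left(\frac12+O(1/\Lambda)\right)\rho|z|^\sigma,$$
uniformly in $z$. Also $\log|f|=n|\Rea\zeta|+O(1)$, so
$T(r,f)\sim2nr^\rho/\pi$. Letting $\Lambda\to\infty$, we see that the
constant in (\ref{concl}) is at least $4n/(\pi\rho)$.

Now let $2\rho$ be an odd positive integer, so that $\cos\zeta$ is an
entire function of $z$. In the coordinates chosen in the Preliminaries,
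take $f_0=\epsilon\cos\zeta$, and let $F$ be a constant unit vector on
which none of the $\ell_j$ vanishes. As $|\sin\zeta|\leq1+|\cos\zeta|$,
$$\|f'\|(z)=\frac{\epsilon|\sin\zeta|}{1+\epsilon^2|\cos\zeta|^2}\,
\rho|z|^\sigma\leq\left(\frac12+\epsilon\right)\rho|z|^\sigma,$$
while $T(r,f)\sim2r^\rho/\pi$. Letting $\epsilon\to0$, we see that the
constant is at least $4/(\pi\rho)$. The theorem is proved.

\end{document}
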